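\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic averages along $n\log n$]{On pointwise divergence of ergodic averages along $n\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the averages $N^{-1}\sum_{n\le N}f(T_{a_n}x)$ of a measure preserving flow at the real times $a_n=n\log n$. They converge in $L^2$, and the integer parts of these times satisfy the pointwise ergodic theorem. We show that the averages are nevertheless strong sweeping out, for every aperiodic flow and for the rotation of the circle. More generally, for real polynomials $P$ and $Q$, the pointwise ergodic theorem holds along $P(n)\log n+Q(n)$ if and only if $P=0$. We also show that Khintchine's strong uniform distribution property fails for the sequences $n^n$ and $n!$.
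\end{abstract}

\maketitle

\section{Introduction}

Let $(T_t)_{t\in\R}$ be a measure preserving flow on a Lebesgue probability space $(X,\mu)$. For a sequence of real times $\{a_n\}$ consider the averages
\begin{equation}\label{avg}
A_Nf(x)=\frac1N\sum_{n=1}^N f(T_{a_n}x).
\end{equation}
We shall be concerned with aperiodic flows, for which the periodic points form a null set, and with the rotation flow $T_tx=x+t$ on $\T=\R/\Z$.

One asks whether $A_Nf$ converges almost everywhere, at least for bounded $f$. The most extreme kind of failure is the following (see \cite{ABJLRW}). The averages are \emph{strong sweeping out} if for every $\eps>0$ there is a set $E$ with $\mu(E)<\eps$ such that
\begin{equation}\label{sso}
\limsup_{N\to\infty}A_N\one_E(x)=1,\qquad \liminf_{N\to\infty}A_N\one_E(x)=0\qquad\text{a.e.}
\end{equation}

By the work of Bourgain \cite{Bo}, almost everywhere convergence holds for $f\in L^2$ when $a_n$ is a polynomial in $n$. It also holds for the integer parts of many smooth functions, among them $\lfloor n^{3/2}\rfloor$ and $\lfloor n\log n\rfloor$ (\cite{BW}, \cite{BKQW}). Less is known when the integer part is removed. Bergelson, Boshernitzan and Bourgain \cite{BBB} proved that convergence fails for some bounded function if $a_n=n^\alpha$ and $\alpha>0$ is rational but not an integer; see also Jones and Wierdl \cite{JW}. Mondal \cite{Mo} showed that these sequences are strong sweeping out. The proofs exploit the abundance of terms which are linearly independent over $\Q$. Sequences such as $\log n$ are bad for a different reason, namely their slow growth \cite{JW}.

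The sequence $a_n=n\log n$ has neither feature. It grows faster than linearly, and it satisfies the relations
\[
a_{mn}=m\,a_n+n\,a_m .
\]
Its first $N$ terms span a rational vector space whose dimension is only the number of primes up to $N$. The averages converge in $L^2$, by the spectral theorem and the uniform distribution of $\xi n\log n$ modulo one for $\xi\ne0$. To our knowledge the question of their almost everywhere convergence has remained open, for $L^2$ as well as for bounded functions.

We answer this question for a class of sequences containing $n\log n$. Throughout, $F$ is a rational function with rational coefficients which is defined and positive at every positive integer, and whose numerator and denominator have different degrees. The model case is $F(n)=n$. We also allow the length $N$ to be restricted to a set $\cN=\{N_1<N_2<\cdots\}$ of positive integers. Such a set is called \emph{admissible} if
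\[
\lim_{k\to\infty}\frac{\log N_{k+1}}{\log N_k}=1 .
\]
Examples are $N_k=k$, $N_k=2^k$ and $N_k=2^{k^2}$. Strong sweeping out \emph{along $\cN$} means that \eqref{sso} holds with $N$ restricted to $\cN$.

\begin{theorem}\label{main}
Let $P$, $Q$ be polynomials with real coefficients and let
\[
a_n=P(n)\log F(n)+Q(n).
\]
Let $(T_t)$ be an aperiodic flow or the rotation flow, and let $\cN$ be admissible. The following are equivalent.

\smallskip
(a) $P$ is the zero polynomial.

\smallskip
(b) $A_Nf$ converges almost everywhere for every $f\in L^2(X)$.

\smallskip
(c) $A_N\one_E$ converges almost everywhere along $\cN$ for every measurable set $E$.

\smallskip
(d) The averages $A_N$ are not strong sweeping out along $\cN$.
\end{theorem}

The new implication is (d)$\implies$(a). If the factor in front of the logarithm is an integer, it need not be a polynomial, and no growth condition is required. It is enough to have integers $w_n$ with
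\begin{equation}\label{wcond}
\liminf_{\substack{q\to\infty\\ q\text{ prime}}}\ \limsup_{N\to\infty}\ \frac1N\#\{n\le N: q\mid w_n\}=0 .
\end{equation}
This holds for nonzero integer polynomials, for $\lfloor n^c\rfloor$ with $c>0$, for the sequence of primes and for $2^n$.

\begin{theorem}\label{weights}
Let $\{w_n\}$ be a sequence of integers satisfying \eqref{wcond} and let $\cN$ be admissible.

\smallskip
(i) For $a_n=w_n\log F(n)$ the averages \eqref{avg} are strong sweeping out along $\cN$, for every aperiodic flow and for the rotation flow.

\smallskip
(ii) If the numbers $\lambda_n=F(n)^{w_n}$ are integers, then the averages
\begin{equation}\label{dil}
\frac1N\sum_{n=1}^Nf(\lambda_nx),\qquad x\in\T,
\end{equation}
are strong sweeping out along $\cN$.
\end{theorem}

Stirling's formula suggests a comparison with $\log n!$. An asymptotic formula is of no use here, because $f$ is merely measurable, but factorials can be treated by a separate and simpler argument.

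\begin{theorem}\label{fact}
The conclusions of Theorem \ref{weights} also hold for $a_n=\log n!$ and $\lambda_n=n!$.
\end{theorem}

Specializing to the circle we obtain

\begin{corol}\label{cor}
Let $x_n$ denote one of the four sequences
\[
x+n\log n,\qquad x+\log n!,\qquad n^nx,\qquad n!\,x\qquad \pmod 1 .
\]
For every $\eps>0$ there is a set $E\subset\T$ of measure less than $\eps$ such that, for almost every $x$, the set $\{n:x_n\in E\}$ has upper density $1$ and lower density $0$.
\end{corol}

\begin{remarks}
(i) Khintchine conjectured that the averages \eqref{dil} with $\lambda_n=n$ converge almost everywhere for every indicator function. Marstrand \cite{Ma} disproved this. See Quas and Wierdl \cite{QW} for quantitative results and for the use of Rokhlin towers in this problem, and \cite{GZ} for further sequences with divergent averages.

(ii) We divide the indices into classes, give each class its own coordinates in a product space, and give each cell of that space its own averaging length. This scheme is the grid method of Jones \cite{J}, Mondal \cite{Mo}, and Mondal, Roy and Wierdl \cite{MRW}. In those papers lacunarity or linear independence allows one to prescribe the position of the terms separately at each scale. The new ingredient here is a substitute for that freedom.

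Our classes are the residues of $w_n$ modulo a large prime $q$. The coordinates approximate the first $m\approx 5q$ digits, in base $q$, of a normalization of $\log n$. To make them additive functions with values in $\Z/q\Z$ we round the contribution of each prime to an integer. Roughly $q\log q$ prime factors of a typical $n$ take part, so the trivial bound for the total rounding error exceeds the modulus. Random rounding reduces the error to $O(\sqrt{q\log q})$, which suffices.

(iii) The proof of Theorem \ref{weights} uses no number theory beyond Hensel's lemma, Mertens' estimates and the transcendence of $e$. Theorem \ref{main} requires a deeper result from transcendence theory, but only when $P$ is not a real multiple of an integer polynomial.

(iv) We do not know whether the logarithmic means along $n\log n$ converge almost everywhere for bounded functions. Our argument also leaves open sums of logarithms with non-proportional weights, such as $n\log n+n^2\log(n+1)$.
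\end{remarks}

\subsection*{\it This paper}
The main construction takes place in a finite group and is carried out in \S\ref{finite}. Theorems \ref{main} and \ref{weights} are deduced in \S\ref{divsect}, and factorials are treated in \S\ref{factsect}. The passage from finite groups to measure preserving systems is proved in the appendix, \S\ref{app}.

\section{A construction in a finite group}\label{finite}

The letter $p$ always denotes a prime, $v_p$ is the $p$-adic valuation, and $\Q_+$ is the multiplicative group of positive rationals. Since $\Q_+$ is free on the primes, a homomorphism from $\Q_+$ to an abelian group can be prescribed arbitrarily on the primes. In this section $C$ denotes constants depending only on $F$. There is an integer $\kappa\neq0$ such that
\begin{equation}\label{logF}
|\log F(n)-\kappa\log n|\le C,\qquad n\ge1 .
\end{equation}
We begin with an elementary estimate.

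\begin{lemma}\label{val}
For $N\ge2$ we have
\begin{align}
\frac1N\sum_{n\le N}v_p(F(n))^2&\le\frac Cp\qquad\text{if } p\le N,\label{val1}\\
\sum_{p>N}v_p(F(n))^2&\le C\qquad\ \text{if } n\le N.\label{val2}
\end{align}
\end{lemma}

\begin{proof}
Write $F$ as a finite product of integer powers of polynomials $G\in\Z[x]$, each constant or irreducible over $\Q$, and none vanishing at a positive integer. By the Cauchy--Schwarz inequality it suffices to treat a single $G$. The case of a constant is clear, so let $G$ be irreducible.

Choose $D\ge1$ so that $|G(n)|\le N^D$ whenever $n\le N$ and $N\ge2$. Then $\sum_{p>N}v_p(G(n))\le D$, which gives \eqref{val2}.

Now let $p\le N$ and $K=\lfloor\log N/\log p\rfloor\ge1$. We have $v_p(G(n))\le2DK$, and therefore
\[
v_p(G(n))^2\le4D^2\min\{v_p(G(n)),K\}^2=4D^2\sum_{k=1}^K(2k-1)\one_{p^k\mid G(n)} .
\]
Since $G$ has no multiple roots, Hensel's lemma bounds the number of its roots modulo $p^k$ independently of $p$ and $k$. For $k\le K$ there are thus at most $CN/p^k$ integers $n\le N$ with $p^k\mid G(n)$. As $\sum_{k\ge1}(2k-1)p^{-k}\le6/p$, we obtain \eqref{val1}.
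\end{proof}

Next we approximate multiples of the logarithm by integer valued homomorphisms. Fix $y\ge2$. For $t\in\R$ define a random homomorphism $\theta_t:\Q_+\to\Z$ as follows. Put $\theta_t(p)=0$ for $p\le y$. For $p>y$ let the $\theta_t(p)$ be independent, with
\[
\theta_t(p)\in\big\{\lfloor t\log p\rfloor,\ \lfloor t\log p\rfloor+1\big\},\qquad \E\,\theta_t(p)=t\log p .
\]

\begin{lemma}\label{round}
Let $\tau\ge2$, and let $U$ be sufficiently large in terms of $\tau$, $y$ and $F$. Set
\[
\sigma(n)=\sup_{|t|\le\tau/U}\E\,\big|\theta_t(F(n))-t\log F(n)\big|^2 .
\]
Then for $U/2\le\log N\le3U$,
\[
\frac1N\sum_{n\le N}\sigma(n)\le C\log\tau .
\]
The constant is independent of $y$, $\tau$ and $U$.
\end{lemma}

\begin{proof}
Let $z=e^{U/\tau}$. For large $U$ we have $2\le z\le N$ and $y\le N$. Let $|t|\le\tau/U=1/\log z$. For $p>y$ the variance of $\theta_t(p)$ is $b(1-b)$, where $b$ is the fractional part of $t\log p$. This is at most the distance from $t\log p$ to $\Z$, and hence at most $\min\{1,\log p/\log z\}$. By independence,
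\[
\sigma(n)\le\sum_{p>y}v_p(F(n))^2\min\Big\{1,\frac{\log p}{\log z}\Big\}
+\frac{\tau^2}{U^2}\Big(\sum_{p\le y}v_p(F(n))\log p\Big)^2 .
\]
By \eqref{val1} and the Cauchy--Schwarz inequality, the average of the last term over $n\le N$ is at most $C(y,F)\tau^2U^{-2}$. This is less than $1$ for large $U$. By Lemma \ref{val} and Mertens' estimates, the average of the first term is at most
\[
\frac{C}{\log z}\sum_{p\le z}\frac{\log p}p+C\sum_{z<p\le N}\frac1p+C
\le C'\Big(1+\log\frac{\log N}{\log z}\Big).
\]
Since $\log N/\log z\le3\tau$, the lemma follows.
\end{proof}

We shall use admissibility in the following form. For every $\eta>0$ and every sufficiently large real $L$,
\begin{equation}\label{adm}
|\log N-L|\le\eta L\quad\text{for some } N\in\cN .
\end{equation}

\begin{prop}\label{model}
For $0<\eps<1$ there is $q_0=q_0(\eps,F)$ with the following property. Let $q\ge q_0$ be prime, let $\{w_n\}$ be any sequence of integers, let $\cN$ be admissible and let $y\ge2$. Then there are

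\smallskip
(i) a finite abelian group $V$ and a set $B\subset V$ with $|B|\le\eps|V|$,

(ii) a homomorphism $\Theta:\Q_+\to V$ with $\Theta(p)=0$ for all $p\le y$,

(iii) for each $u\in V$ a length $N(u)\in\cN$,

\smallskip
\noindent such that
\begin{equation}\label{modelineq}
\frac1{|V|}\sum_{u\in V}\frac{\#\big\{n\le N(u):\ q\nmid w_n,\ \ u+w_n\Theta(F(n))\notin B\big\}}{N(u)}\le\eps .
\end{equation}
\end{prop}

\begin{proof}
We may assume $q\ge11$. Put
\[
m=5(q-1),\qquad \tau=q^m,\qquad V=(\Z/q\Z)^m .
\]
Partition $\{1,\dots,m\}$ into sets $I_j$ of five elements each, indexed by the nonzero residues $j$ modulo $q$. Let $J\subset\Z/q\Z$ consist of the residues of the integers $k$ with $|k|\le q^{3/4}$. Define
\[
B_j=\{v\in V: v_\ell\in jJ\text{ for all }\ell\in I_j\},\qquad B=\bigcup_{j\ne0}B_j .
\]
Since $|J|\le3q^{3/4}$,
\[
|B|/|V|\le q\,(3q^{-1/4})^5=243\,q^{-1/4},
\]
and (i) holds if $q_0$ is large.

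In what follows $U$ is a number which is sufficiently large in terms of $\eps$, $q$, $y$, $\cN$ and $F$. Set
\[
t_\ell=\frac{q^\ell}{\kappa U},\qquad 1\le\ell\le m,
\]
so that $|t_\ell|\le\tau/U$.

We now choose the lengths. Given $u\in V$, define digits $d_\ell\in\{0,\dots,q-1\}$ by
\[
u_\ell+j\,d_\ell\equiv0\pmod q\qquad\text{for }\ell\in I_j .
\]
Let
\[
\xi(u)=1+\sum_{\ell=1}^md_\ell\,q^{-\ell}\in[1,2),\qquad k_\ell(u)=\lfloor q^\ell\xi(u)\rfloor .
\]
Then $k_\ell(u)\equiv d_\ell \pmod q$, and so
\begin{equation}\label{cong}
u_\ell+j\,k_\ell(u)\equiv0\pmod q\qquad\text{for }\ell\in I_j .
\end{equation}
By \eqref{adm} there is $N(u)\in\cN$ with
\begin{equation}\label{Nu}
|\log N(u)-U\xi(u)|\le U/\tau .
\end{equation}
In particular $U/2\le\log N(u)\le3U$.

Suppose that $\eps N(u)/2<n\le N(u)$. By \eqref{logF} and \eqref{Nu},
\begin{align*}
|t_\ell\log F(n)-q^\ell\xi(u)|
&\le\frac{\tau}{U}\Big(\Big|\frac{\log F(n)}{\kappa}-\log N(u)\Big|+|\log N(u)-U\xi(u)|\Big)\\
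&\le\frac\tau U\big(C+\log(2/\eps)\big)+1\le2
\end{align*}
for large $U$. Hence
\begin{equation}\label{digit}
|t_\ell\log F(n)-k_\ell(u)|\le3,\qquad 1\le\ell\le m .
\end{equation}

Take the random homomorphisms $\theta_{t_1},\dots,\theta_{t_m}$ on a common probability space and put
\[
\Theta=(\theta_{t_1},\dots,\theta_{t_m})\bmod q,\qquad
e_\ell(n)=\theta_{t_\ell}(F(n))-t_\ell\log F(n).
\]
Every realization of $\Theta$ satisfies (ii). Let $n$ be as above, with $w_n\equiv j\not\equiv0\pmod q$, and suppose that $|e_\ell(n)|\le q^{3/4}/2$ for all $\ell\in I_j$. Since $q^{3/4}/2\ge3$, \eqref{digit} gives $|\theta_{t_\ell}(F(n))-k_\ell(u)|\le q^{3/4}$ for these $\ell$. By \eqref{cong} we then have, modulo $q$,
\[
u_\ell+w_n\theta_{t_\ell}(F(n))\equiv j\big(\theta_{t_\ell}(F(n))-k_\ell(u)\big)\in jJ,\qquad\ell\in I_j .
\]
This says that $u+w_n\Theta(F(n))\in B_j$.

Only five coordinates enter for any given $n$. Chebyshev's inequality therefore yields
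\[
\mathbb P\big(u+w_n\Theta(F(n))\notin B\big)
\le\sum_{\ell\in I_j}\mathbb P\big(|e_\ell(n)|>q^{3/4}/2\big)\le20\,q^{-3/2}\sigma(n).
\]
The indices $n\le\eps N(u)/2$ contribute at most $\eps/2$ to the left side of \eqref{modelineq}. By Lemma \ref{round}, the expectation of that left side is thus at most
\[
\frac\eps2+20\,Cq^{-3/2}\log\tau\le\frac\eps2+100\,Cq^{-1/2}\log q .
\]
This is less than $\eps$ if $q_0$ is large in terms of $\eps$ and $F$. Hence some realization of $\Theta$ satisfies \eqref{modelineq}.
\end{proof}

\section{Divergence of the averages}\label{divsect}

We treat three kinds of averages together. Each has the form
\begin{equation}\label{general}
A_Nf(x)=\frac1N\sum_{n=1}^Nf(S_{g_n}x),
\end{equation}
where the $g_n$ belong to an abelian group $G$ and the maps $S_{g_n}$ preserve $\mu$. The three cases are:

\smallskip
(A) $G=\R$, and $S_g=T_g$ is an aperiodic flow.

(R) $G=X=\T$, and $S_gx=x+g$.

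(D) $G=\Q_+$, $X=\T$, the $g_n$ are positive integers, and $S_{g_n}x=g_nx$.
\smallskip

The next proposition is a transference statement of a familiar type. Its proof is given in \S\ref{app}.

\begin{prop}\label{transfer}
Consider one of the cases (A), (R), (D), and let $\cN\subset\N$ be infinite. Assume that for every $\eps>0$ and $M\ge1$ there are a finite abelian group $V$, a set $B\subset V$ with $|B|\le\eps|V|$, a homomorphism $\psi$ from the group generated by the $g_n$ to $V$, and lengths $N(u)\in\cN$ with $N(u)\ge M$, such that
\begin{equation}\label{hyp}
\frac1{|V|}\sum_{u\in V}\frac{\#\{n\le N(u):u+\psi(g_n)\notin B\}}{N(u)}\le\eps .
\end{equation}
Then the averages \eqref{general} are strong sweeping out along $\cN$.
\end{prop}

For polynomials with real coefficients we must control the linear relations between real multiples of logarithms. Let $\mathcal L$ be the set of complex numbers whose exponential is algebraic. We use the following consequence of the linear subgroup theorem \cite[Chapter 11]{W}:
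\begin{equation}\label{lst}
\begin{gathered}
\text{if $Z$ is a complex subspace of $\C^r$ with $Z\cap\Q^r=\{0\}$,}\\
\text{then $Z\cap\mathcal L^r$ has finite dimension over $\Q$.}
\end{gathered}
\end{equation}
For $r=1$ this is trivial, and for $r=2$ it follows from the six exponentials theorem.

\begin{lemma}\label{hom}
Let $a_n=P(n)\log F(n)+Q(n)$, where $P$, $Q$ are real polynomials and $P\ne0$. There are a nonzero polynomial $P_1\in\Z[x]$, a number $y\ge2$, and a subgroup $\Gamma\subset\R$ containing $1$ and all $a_n$, with the following property. For every abelian group $V$ and every homomorphism $\Theta:\Q_+\to V$ which vanishes on the primes $p\le y$, there is a homomorphism $\psi:\Gamma\to V$ such that
\[
\psi(1)=0,\qquad\psi(a_n)=P_1(n)\,\Theta(F(n))\quad\text{for all }n .
\]
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_r$ be a basis of the free abelian group generated by the coefficients of $P$. Then $P=\sum_ic_iP_i$ with $P_i\in\Z[x]$, and after relabeling $P_1\ne0$. Let $W$ be the group generated by $1$ and the coefficients of $Q$. Define a homomorphism $\Phi:\Q_+^r\to\R$ by
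\[
\Phi(\rho_1,\dots,\rho_r)=\sum_{i=1}^rc_i\log\rho_i .
\]
The hyperplane $\{z\in\C^r:\sum_ic_iz_i=0\}$ contains no nonzero rational point. By \eqref{lst} the kernel of $\Phi$ has finite rank, and hence so does $\Phi^{-1}(W)$.

Choose a maximal independent subset of $\Phi^{-1}(W)$, and let $y\ge2$ exceed all the primes which occur in its elements. Every element of $\Phi^{-1}(W)$ has a positive power in the group generated by this subset. Thus no prime $p>y$ occurs in any element of $\Phi^{-1}(W)$.

Let $\Gamma=\Phi(\Q_+^r)+W$ and put
\[
\psi(\Phi(\rho)+w)=\Theta(\rho_1),\qquad\rho\in\Q_+^r,\ w\in W .
\]
This is a well defined homomorphism, since $\Phi(\rho)\in W$ implies $\Theta(\rho_1)=0$. It vanishes on $W$. Finally
\[
a_n=\Phi\big(F(n)^{P_1(n)},\dots,F(n)^{P_r(n)}\big)+Q(n),
\]
which gives the formula for $\psi(a_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $0<\eps<1$, $M\ge1$ and $y\ge2$. By \eqref{wcond} there are a prime $q\ge q_0(\eps/2,F)$ and a number $M'\ge M$ such that
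\[
\#\{n\le N:q\mid w_n\}\le\eps N/2\qquad\text{for all }N\ge M' .
\]
Apply Proposition \ref{model} with $\eps/2$ and with the admissible set $\cN\cap[M',\infty)$. Adding the indices with $q\mid w_n$ to \eqref{modelineq}, we obtain
\begin{equation}\label{full}
\frac1{|V|}\sum_{u\in V}\frac{\#\{n\le N(u):u+w_n\Theta(F(n))\notin B\}}{N(u)}\le\eps .
\end{equation}
Here $|B|\le\eps|V|$, $N(u)\ge M$, and $\Theta(p)=0$ for $p\le y$.

For part (ii) take $g_n=F(n)^{w_n}$ and $\psi=\Theta$. Then \eqref{full} is the hypothesis \eqref{hyp} in case (D).

For part (i) put $\psi(\log\rho+k)=\Theta(\rho)$ for $\rho\in\Q_+$ and $k\in\Z$. This is well defined because $e^k$ is irrational for $k\ne0$. We have $\psi(a_n)=w_n\Theta(F(n))$, which gives \eqref{hyp} in case (A). Since $\psi(1)=0$, the homomorphism passes to the quotient by $\Z$, and we get \eqref{hyp} in case (R) as well. Proposition \ref{transfer} completes the proof.
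\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P=0$ and write $Q(n)=\sum_i\gamma_in^i$. Then $T_{a_n}=\prod_i(T_{\gamma_i})^{n^i}$. For commuting invertible measure preserving transformations with integer polynomial exponents, the ergodic averages of every $L^2$ function converge almost everywhere (\cite{Bo}, \cite{MT}). Thus (a) implies (b). It is clear that (b) implies (c) and that (c) implies (d).

To prove that (d) implies (a), assume $P\ne0$ and take $P_1$ and $y$ from Lemma \ref{hom}. For all large primes $q$ the polynomial $P_1$ has at most $\deg P_1$ roots modulo $q$. Hence $w_n=P_1(n)$ satisfies \eqref{wcond}. For every $\eps$ and $M$ we therefore have \eqref{full}, with a homomorphism $\Theta$ vanishing on the primes up to $y$. Lemma \ref{hom} provides $\psi$ with $\psi(a_n)=w_n\Theta(F(n))$ and $\psi(1)=0$. This verifies \eqref{hyp} in the cases (A) and (R). By Proposition \ref{transfer}, (d) fails.
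\end{proof}

\section{The case of factorials}\label{factsect}

Here a single homomorphism to $\Z$ suffices. It turns $n!$ into a slowly growing sequence, to which the usual argument for such sequences applies; compare \cite{JW}, \cite{L}, and \cite{U} for sums of digits.

\begin{lemma}\label{digits}
Let $h=v_2-2v_3$ and $\gamma=\frac1{\log3}-\frac1{\log4}>0$. There is an absolute constant $C$ such that for $N\ge2$,
\[
\frac1N\sum_{n\le N}|h(n!)-\gamma\log N|^2\le C\log N .
\]
\end{lemma}

\begin{proof}
Let $s_p(n)$ be the sum of the digits of $n$ in base $p$. Legendre's formula $(p-1)v_p(n!)=n-s_p(n)$ gives $h(n!)=s_3(n)-s_2(n)$.

For $p\in\{2,3\}$ choose $k$ with $N<p^k\le pN$. Under the uniform distribution on $\{0,\dots,p^k-1\}$, the function $s_p$ is a sum of $k$ independent digits, each with mean $(p-1)/2$ and variance at most $1$. Hence
\[
\frac1N\sum_{n\le N}\Big|s_p(n)-\frac{k(p-1)}2\Big|^2\le pk .
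\]
Since $k=\log N/\log p+O(1)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact}]
Let $0<\eps<1$ and $M\ge1$, and let $q$ be a large integer. Put $V=\Z/q\Z$ and $\Theta=h\bmod q$. Let $B$ consist of the residues of the integers $k$ with $|k|\le\eps q/3$. Then $|B|\le\eps q$.

For $u\in V$ choose an integer $k(u)\in[q,2q)$ with $u+k(u)\equiv0\pmod q$. If $q$ is large, \eqref{adm} provides $N(u)\in\cN$ with $N(u)\ge M$ and
\[
|\gamma\log N(u)-k(u)|\le\eps q/6 .
\]
If $u+\Theta(n!)\notin B$, then $|h(n!)-\gamma\log N(u)|>\eps q/6$. By Lemma \ref{digits}, the proportion of such $n\le N(u)$ is at most
\[
\frac{36\,C\log N(u)}{\eps^2q^2}\le\frac{C'}{\eps^2q},
\]
which is less than $\eps$ for large $q$. Define $\psi$ from $\Theta$ as in the proof of Theorem \ref{weights}. Then \eqref{hyp} holds in all three cases, and Proposition \ref{transfer} applies.
\end{proof}

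\section{Appendix: Proof of Proposition \ref{transfer}}\label{app}

Fix $\eps$ and $M$, let $V$, $B$, $\psi$, $N(u)$ be as in the hypothesis, and let $K=\max_uN(u)$. We first show that for every $\delta>0$ there is a measurable map $\pi:X\to V$ such that
\begin{equation}\label{equiv}
\pi(S_{g_n}x)=\pi(x)+\psi(g_n),\qquad n=1,\dots,K,
\end{equation}
for all $x$ outside a set of measure at most $\delta$. Let $H$ be the group generated by $g_1,\dots,g_K$.

In case (A), $H$ is isomorphic to some $\Z^d$ and acts freely outside a null set. The Rokhlin lemma for free $\Z^d$ actions (\cite{Co}, \cite{KW}) gives, for any cube $R\subset H$, a set $Y$ whose images $S_gY$, $g\in R$, are disjoint and fill measure at least $1-\delta/2$. Put $\pi=\psi(g)$ on $S_gY$ and $\pi=0$ elsewhere. Then \eqref{equiv} holds on $S_gY$ whenever $g+g_n\in R$ for all $n\le K$. For a large cube this excludes a proportion at most $\delta/2$ of the $g\in R$.

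In case (R) we may treat each cyclic factor of $V$ separately, and so assume $V=\Z/q\Z$. The map $g\mapsto\psi(g)/q$ is a homomorphism from $H\subset\T$ to $\T$. By Kronecker's theorem there is an integer $k\ne0$ such that $kg_n$ is within $\delta/(2q)$ of $\psi(g_n)/q$ modulo one, for all $n\le K$. Put $\pi(x)=\lfloor qkx\rfloor\bmod q$. Then \eqref{equiv} holds unless $kx$ is within $\delta/(2q)$ of a multiple of $1/q$. These $x$ form a set of measure at most $\delta$.

In case (D) let $\Sigma$ be the compact group of homomorphisms $\omega$ from the additive group $\Q$ to $\T$, with Haar measure. The group $\Q_+$ acts on $\Sigma$ by the measure preserving automorphisms $(g\omega)(r)=\omega(gr)$, and an element $g\ne1$ fixes only $\omega=0$. The argument for case (A) thus gives a map $\widetilde\pi:\Sigma\to V$ which satisfies the analogue of \eqref{equiv} outside a set of measure $\delta/2$. The $\sigma$-algebras generated by the maps $\omega\mapsto\omega(1/k!)$ increase with $k$, and together they generate the Borel sets. Hence there are $k$ and a measurable $\pi:\T\to V$ such that $\widetilde\pi(\omega)=\pi(\omega(1/k!))$ outside a set of measure $\delta/(2K+2)$. The point $x=\omega(1/k!)$ is uniformly distributed in $\T$, and $(g_n\omega)(1/k!)=g_nx$. This proves \eqref{equiv} outside a set of measure $\delta$.

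Now take $\delta=\eps$. For measurable $E\subset X$ set
\[
\Delta_M(E)=\int_X\Big(1-\sup_{N\in\cN,\ N\ge M}A_N\one_E(x)\Big)\,d\mu(x).
\]
For $v\in V$ let $E_v=\{x:\pi(x)+v\in B\}$. The average of $\mu(E_v)$ over $v$ is $|B|/|V|\le\eps$. If $x$ satisfies \eqref{equiv} and $u=\pi(x)+v$, then
\[
1-A_{N(u)}\one_{E_v}(x)=\frac{\#\{n\le N(u):u+\psi(g_n)\notin B\}}{N(u)} .
\]
For fixed $x$, the element $u$ runs through $V$ as $v$ does. By \eqref{hyp}, the average of $\Delta_M(E_v)$ over $v$ is therefore at most $2\eps$. We conclude that for every $\eps>0$ and $M\ge1$ there is a set $E$ with
\begin{equation}\label{small}
\mu(E)+\Delta_M(E)\le3\eps .
\end{equation}

We finish with the category argument of del Junco and Rosenblatt \cite{dJR}. The measurable sets, modulo null sets, form a complete metric space with distance $\mu(E\triangle E')$. The function $\Delta_M$ is upper semicontinuous on this space, since it is the infimum of the continuous functions obtained by restricting the supremum to finitely many $N$. It does not increase when $E$ is enlarged. Taking unions with the sets in \eqref{small}, we see that the open set $\{E:\Delta_M(E)<1/M\}$ is dense.

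Complementation is an isometry. By Baire's theorem, the sets $E$ with
\[
\Delta_M(E)<1/M\quad\text{and}\quad\Delta_M(X\setminus E)<1/M\qquad\text{for all }M\in\N
\]
are thus dense, and in particular include sets of arbitrarily small measure. Since $\Delta_M$ is nondecreasing in $M$, such a set satisfies $\Delta_M(E)=\Delta_M(X\setminus E)=0$ for every $M$. This is \eqref{sso} along $\cN$. \qed

\end{document}
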